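\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\ga{\gamma}
\def\ep{\epsilon}
\def\si{\sigma}
\def\om{\omega}
\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}^{-}(q)}
\newcommand{\rt}{\tilde{r}}
\newcommand{\omt}{\tilde{\omega}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\DeclareMathOperator{\dv}{div}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{A short proof of the uniform bound for semilinear wave equations in $\mathbb{R}^{1+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that solutions of the defocusing wave equation in $\mathbb{R}^{1+3}$ with power $\frac32<p\leq 2$ and localized data are uniformly bounded. An elementary inequality between unit vectors turns the $r$-weighted flux through a backward light cone into one whose weight can be integrated explicitly. For $p<2$ we obtain exactly Yang's estimate. For $p=2$, where the original argument meets a divergent integral, we obtain it with an additional logarithm of the initial energy.
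\end{abstract}

\section{Introduction}
This note concerns real solutions of the defocusing equation
\begin{equation}
\label{eq:NLW}
\Box\phi=(-\pa_{tt}+\Delta)\phi=|\phi|^{p-1}\phi,\quad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\mathbb{R}^{1+3}$, where $1<p\leq 2$. As in \cite{Y}, the size of the data is measured by
\[
\E_{k,\ga}=\sum_{l\leq k}\int_{\mathbb{R}^3}(1+|x|)^{\ga+2l}(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2)+(1+|x|)^{\ga}|\phi_0|^{p+1}\,dx.
\]
Our purpose is to give a simple proof of the following boundedness theorem.

\begin{Thm}
\label{thm:main}
Let $\frac32<p\leq 2$ and suppose that $\E_{1,0}$ and $\E_{0,p-1}$ are finite. Then the solution of \eqref{eq:NLW} is global and uniformly bounded. More precisely, for all $(t,x)\in\mathbb{R}^{1+3}$,
\begin{align}
\label{eq:main}
|\phi(t,x)|&\leq C\Big(\sqrt{\E_{1,0}}+\E_{0,p-1}^{\frac{p}{p+1}}\Big) &&\text{if }\ \tfrac32<p<2,\\
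\label{eq:main2}
|\phi(t,x)|&\leq C\Big(\sqrt{\E_{1,0}}+\E_{0,1}^{\frac23}\log^{\frac13}(2+\E_{0,0})\Big) &&\text{if }\ p=2,
\end{align}
where $C$ depends only on $p$.
\end{Thm}

\begin{Remark}
Theorem 1.1 of \cite{Y} asserts \eqref{eq:main} also for $p=2$. The proof given there does not cover this value: it uses the finiteness of $\int_0^{t_0}(1+\rt)^{-\ga}\rt^{1-p}d\rt$, which diverges at $\rt=0$ when $p=2$. Estimate \eqref{eq:main2} establishes the asserted uniform boundedness at $p=2$ under the same hypotheses. It has the form \eqref{eq:main}, but with a constant that grows like $\log^{1/3}\E_{0,0}$ for large energy. We do not prove the inequality without this factor, and we know of no proof of it. The later estimate for $p=2$ in \cite[Theorem 1.1]{WY} loses a small power of the larger quantity $\E_{0,2}$.
\end{Remark}

\begin{Remark}
\label{rem:decay}
For $\frac32<p<2$ the proof shows that $\phi$ differs from the free wave with the same data by at most $C\E_{0,p-1}^{p/(p+1)}(1+|x|)^{-(2p-3)/(p+1)}$.
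\end{Remark}

Global existence for energy subcritical defocusing equations is classical, see J\"orgens \cite{J}, Segal \cite{Se} and Ginibre--Velo \cite{GV}. The idea of bounding the solution by inserting the energy flux through a light cone into the representation formula goes back to \cite{J}. Pointwise decay was proved by Strauss \cite{St} for $3\leq p<5$ and by Pecher \cite{P} for $p>\frac{1+\sqrt{13}}{2}$. Yang \cite{Y1,Y2} reached $p>2$ by means of the multipliers $r^\ga(\pa_t+\pa_r)$ of Dafermos and Rodnianski \cite{DR}.

For $p\leq 2$ we are aware of two arguments. Yang \cite{Y} applies $r^\ga(\pa_t+\pa_r)$ inside the backward light cone $\N$ of a point $q=(t_0,x_0)$ and obtains
\begin{equation}
\label{eq:Yang}
\int_{\N}\big(1+(1+\tau)|x|^{\ga}\big)|\phi|^{p+1}d\si\leq C\E_{0,\ga},\qquad \tau=\frac{x\cdot(x-x_0)}{|x||x-x_0|},
\end{equation}
for $0\leq\ga\leq p-1$. H\"older's inequality then controls the nonlinearity. Two long computations make up most of that proof. The first rewrites the current in a null frame centered at $q$ and removes its lower order terms by integrating by parts on the cone. The second estimates the integral of a negative power of the weight in \eqref{eq:Yang} over spheres, in nine separate regimes. Wei and Yang \cite{WY} later used a more elaborate multiplier, without spherical symmetry, to prove decay for all $\sqrt2<p\leq2$. Their weights are affine functions on each sphere of the cone and are therefore easy to integrate. Their theorem assumes $\E_{1,2}<\infty$, so it does not contain Theorem \ref{thm:main}.

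We keep Yang's multiplier and his use of H\"older's inequality, and we dispense with both computations. The main observation is that for unit vectors $\alpha,\beta$ and real numbers $a,b$,
\begin{equation}
\label{eq:key}
x=a\alpha+b\beta\quad\Longrightarrow\quad |x|+x\cdot\beta\ \geq\ x\cdot(\alpha+\beta)=(a+b)(1+\alpha\cdot\beta).
\end{equation}
Applied to $x=x_0+(x-x_0)$, this shows that the weight in \eqref{eq:Yang} already dominates an affine weight, similar to those of \cite{WY}, wherever $q$ lies. No case analysis is left. As for \eqref{eq:Yang} itself, we take $\ga=p-1$ and work from the start with $r\phi$, as is done in \cite{DR} and in Shen's flux formula \cite{Sh} for spherically symmetric regions. The nonlinear term becomes an exact derivative, the current has no lower order terms, and the sign of its flux through $\N$ follows from the Cauchy--Schwarz inequality.

\section{Preliminaries and notation}
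We write $r=|x|$, $\om=x/r$, $L=\pa_t+\pa_r$ and $\Lb=\pa_t-\pa_r$. The angular gradient is $\nabb=\nabla-\om\pa_r$, and $\Delta_\om$ is the Laplacian of the unit sphere. Constants implicit in $\les$ depend only on $p$. By time reversal we may restrict to $t\geq0$.

Fix $q=(t_0,x_0)$ with $t_0>0$, and write $x_0=r_0\om_0$ with $r_0\geq0$ and $|\om_0|=1$. Put
\[
\rt=|x-x_0|,\qquad \omt=\frac{x-x_0}{\rt},\qquad \tau=\om\cdot\omt.
\]
The solid cone $\mathcal{J}^-(q)=\{0\leq t\leq t_0-\rt\}$ has lateral boundary $\N=\{t=t_0-\rt\geq0\}$. We parametrize $\N$ by $x$ and give it the measure $d\si=dx=\rt^2d\rt\, d\omt$. For a vector field $J=J^0\pa_t+J^i\pa_i$, with $\dv J=\pa_tJ^0+\pa_iJ^i$, the divergence theorem reads
\begin{equation}
\label{eq:div}
\int_{\N}(J^0+\omt_iJ^i)\,d\si=\int_{\rt\leq t_0}J^0(0,x)\,dx+\iint_{\mathcal{J}^-(q)}\dv J\,dxdt.
\end{equation}
Apart from this we use four classical facts.

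\medskip
\emph{Existence.} For $1<p\leq2$ and data in $H^2\times H^1$, equation \eqref{eq:NLW} has a unique global solution in $\bigcap_{j=0}^2C^j(\mathbb{R};H^{2-j})$, and the speed of propagation is at most one (see \cite{Se,GV}). Indeed, the nonlinearity is Lipschitz from bounded subsets of $H^1$ to $L^2$, energy conservation prevents blow up, and $H^2$ regularity persists because $\|\nabla(|\phi|^{p-1}\phi)\|_{L^2}\les\|\phi\|_{H^1}^{p-1}\|\phi\|_{H^2}$. Cutting off the data of Theorem \ref{thm:main} outside large balls gives a global solution which has this regularity locally in $x$. In particular $\phi$ is continuous and its first derivatives $\pa\phi$ lie in $C(\mathbb{R};L^6_{loc})$.

\medskip
\emph{The representation formula.} Let $\phi_{lin}$ be the free wave with data $(\phi_0,\phi_1)$. Then
\begin{equation}
\label{eq:rep}
\phi(q)=\phi_{lin}(q)-\frac1{4\pi}\int_{\N}\frac{|\phi|^{p-1}\phi}{\rt}\,d\si,\qquad |\phi_{lin}(q)|\les\|\nabla\phi_{lin}(t_0)\|_{H^1}\les\sqrt{\E_{1,0}}.
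\end{equation}
The two inequalities are Sobolev embedding and the linear energy estimate. Note that $\phi_0\in\dot H^1\subset L^6$, since $\nabla\phi_0\in L^2$ and $\phi_0\in L^{p+1}$.

\medskip
\emph{The energy flux.} Let $\Phi(x)=\phi(\max\{t_0-\rt,0\},x)$, so that $\Phi$ is $\phi|_{\N}$ extended by $\phi_0$. The energy current is divergence free, and its flux density on $\N$ is $\frac12|\nabla\Phi|^2+\frac1{p+1}|\Phi|^{p+1}$. Hence \eqref{eq:div} gives
\begin{equation}
\label{eq:energy}
\int_{\mathbb{R}^3}|\nabla\Phi|^2+|\Phi|^{p+1}\,dx\les\E_{0,0}.
\end{equation}

\emph{Hardy's inequality.} For $f\in\dot H^1(\mathbb{R}^3)$ and $0\leq\ga\leq1$,
\begin{equation}
\label{eq:Hardy}
\int_{\mathbb{R}^3}r^{\ga-2}|f|^2dx\leq4\int_{\mathbb{R}^3}r^{\ga}|\nabla f|^2dx.
\end{equation}

\section{A weighted energy estimate through backward light cones}
The weight in the following estimate is affine in $\omt$.

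\begin{Prop}
\label{prop:flux}
Let $1<p\leq2$, and let $\E_{1,0}$ and $\E_{0,p-1}$ be finite. Then for every $q$,
\[
\int_{\N}W|\phi|^{p+1}d\si\les\E_{0,p-1},\qquad\text{where}\quad W=1+(r_0+\rt)^{p-1}(1+\om_0\cdot\omt).
\]
\end{Prop}

\begin{proof}
Set $\ga=p-1\in(0,1]$ and $\psi=r\phi$. For $r>0$, equation \eqref{eq:NLW} becomes
\[
\Lb L\psi-r^{-2}\Delta_\om\psi+r^{-\ga}|\psi|^{p-1}\psi=0.
\]
Multiply by $2r^\ga L\psi$. Since $Lr=1$, $\Lb r=-1$ and $L$ commutes with $r\nabb$, the product rule gives
\begin{multline*}
\Lb\big(r^\ga|L\psi|^2\big)+L\Big(r^\ga|\nabb\psi|^2+\frac{2}{p+1}|\psi|^{p+1}\Big)-2\dv\big(r^\ga L\psi\,\nabb\psi\big)\\
=-r^{\ga-1}\big(\ga|L\psi|^2+(2-\ga)|\nabb\psi|^2\big)\leq0.
\end{multline*}
The fields $r^{-2}L$ and $r^{-2}\Lb$ are divergence free for $r>0$. So the left side equals $r^2\dv J$, where
\[
J=r^{\ga-2}\big(|L\psi|^2\,\Lb+|\nabb\psi|^2\,L-2L\psi\,\nabb\psi\big)+\frac{2}{p+1}r^\ga|\phi|^{p+1}L.
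\]
The flux density of $J$ on $\N$ is
\[
J^0+\omt_iJ^i=r^{\ga-2}\Big[(1-\tau)|L\psi|^2+(1+\tau)|\nabb\psi|^2-2L\psi\;\omt\cdot\nabb\psi\Big]+\frac{2}{p+1}(1+\tau)r^\ga|\phi|^{p+1}.
\]
The bracket is nonnegative, because $\nabb\psi\perp\om$ implies $|\omt\cdot\nabb\psi|\leq\sqrt{1-\tau^2}\,|\nabb\psi|$. At $t=0$ we have
\[
0\leq J^0\les r^\ga\big(|\phi_1|^2+|\nabla\phi_0|^2+r^{-2}|\phi_0|^2+|\phi_0|^{p+1}\big).
\]
Since $\dv J\leq0$, it follows from \eqref{eq:div} and \eqref{eq:Hardy} that
\begin{equation}
\label{eq:rflux}
\int_{\N}(1+\tau)r^\ga|\phi|^{p+1}d\si\les\E_{0,\ga}.
\end{equation}
To justify this at the axis $r=0$, apply \eqref{eq:div} to $\chi(r/\ep)J\in W^{1,1}_{loc}$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. On $\mathcal{J}^-(q)$ we have $|J|=O(r^{\ga-2}+r^\ga|\pa\phi|^2)$ with $\pa\phi$ bounded in $L^6_x$. The cutoff therefore produces an error $O(\ep^{-1}\iint_{r\leq\ep}|J|)=O(\ep^\ga)$, and Fatou's lemma gives \eqref{eq:rflux} as $\ep\to0$.

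Finally, $x=r_0\om_0+\rt\omt$, so \eqref{eq:key} yields
\[
(1+\tau)r=|x|+x\cdot\omt\geq(r_0+\rt)(1+\om_0\cdot\omt).
\]
Also $r^{\ga-1}\geq(r_0+\rt)^{\ga-1}$, because $r\leq r_0+\rt$ and $\ga\leq1$. Multiplying these two inequalities shows that $W\leq1+(1+\tau)r^\ga$. The proposition now follows by adding \eqref{eq:energy} and \eqref{eq:rflux}.
\end{proof}

\section{The uniform pointwise bound}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:rep} it suffices to bound $\int_{\N}|\phi|^p\rt^{-1}d\si$. With $a=(r_0+\rt)^{p-1}$,
\[
\int_{\mathbb{S}^2}W^{-p}d\omt=2\pi\int_0^2\frac{ds}{(1+as)^p}\leq\min\Big\{4\pi,\ \frac{2\pi}{(p-1)a}\Big\}\les(1+r_0+\rt)^{1-p}.
\]
For any $\delta\geq0$, H\"older's inequality and Proposition \ref{prop:flux} therefore give
\begin{equation}
\label{eq:Holder}
\begin{split}
\int_{\N\cap\{\rt\geq\delta\}}\frac{|\phi|^p}{\rt}\,d\si
&\leq\Big(\int_{\N}W|\phi|^{p+1}d\si\Big)^{\frac p{p+1}}\Big(\int_\delta^\infty\!\!\int_{\mathbb{S}^2}W^{-p}\,\rt^{1-p}\,d\omt\, d\rt\Big)^{\frac1{p+1}}\\
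&\les\E_{0,p-1}^{\frac p{p+1}}\Big(\int_\delta^\infty\rt^{1-p}(1+r_0+\rt)^{1-p}\,d\rt\Big)^{\frac1{p+1}}.
\end{split}
\end{equation}

If $\frac32<p<2$, take $\delta=0$. The last integral equals
\[
(1+r_0)^{3-2p}\int_0^\infty s^{1-p}(1+s)^{1-p}ds,
\]
which converges at $0$ since $p<2$ and at infinity since $p>\frac32$. This proves \eqref{eq:main} and Remark \ref{rem:decay}.

If $p=2$, take $\delta=(1+\E_{0,0})^{-1}$. The last integral in \eqref{eq:Holder} is then at most $\log(1+\delta^{-1})=\log(2+\E_{0,0})$. Near the vertex we use Hardy's inequality on the cone, a device familiar from the energy critical equation \cite{R}. By \eqref{eq:Hardy} with $\ga=0$ and center $x_0$, and by \eqref{eq:energy},
\[
\int_{\N\cap\{\rt\leq\delta\}}\frac{|\phi|^2}{\rt}\,d\si\leq\delta\int_{\mathbb{R}^3}\frac{|\Phi|^2}{\rt^2}\,dx\les\frac{\E_{0,0}}{1+\E_{0,0}}\leq\E_{0,1}^{\frac23}.
\]
Together with \eqref{eq:rep} and \eqref{eq:Holder}, this proves \eqref{eq:main2}.
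\end{proof}

\end{document}
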